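\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{stat}{}[section]
\newenvironment{theorem}{\begin{stat}{\bf Theorem.}}{\end{stat}}
\newenvironment{lemma}{\begin{stat}{\bf Lemma.}}{\end{stat}}
\newenvironment{proposition}{\begin{stat}{\bf Proposition.}}{\end{stat}}
\newenvironment{corollary}{\begin{stat}{\bf Corollary.}}{\end{stat}}
\newenvironment{definition}{\begin{stat}{\bf Definition.}\rm}{\end{stat}}
\newenvironment{setup}{\begin{stat}{\bf Setup.}\rm}{\end{stat}}
\newenvironment{example}{\begin{stat}{\bf Example.}\rm}{\end{stat}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

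\title{Small non-klt loci of Fano varieties, without Mori theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Fano variety of index $k$ which is not klt. Beltrametti, H\"oring and Novelli showed that its non-klt locus has dimension at least $k-1$, and that in the boundary case $X$ is a log canonical generalised cone whose vertex is this locus. We give a short proof that needs no minimal model program. In the boundary case a resolution of $X$ carries a holomorphic form of degree $\dim X-k$, and this form exhibits the section ring of $X$ as a polynomial ring in $k$ variables over a subring.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex projective variety. We call $X$ Fano if $-K_X$ is an ample Cartier divisor, and its index is the largest integer dividing $-K_X$ in the Picard group. Cones over manifolds with trivial canonical class are Fano but not klt, and several results say that a small non-klt locus $\Nklt(X)$ forces $X$ to be a cone. The case where $\Nklt(X)$ is finite goes back to Ishii \cite{Ish91}. Beltrametti and Sommese \cite{BS87} treated arbitrary index, for Cohen--Macaulay varieties with a very ample fundamental divisor. The general statement is due to Beltrametti, H\"oring and Novelli:

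\begin{theorem} \label{main} \cite[Thm.1.3]{BHN13}
Let $X$ be a Fano variety of index $k$ which is not klt, and write $-K_X\simeq kH$ with $H$ Cartier. Then
$$
\dim\Nklt(X)\geq k-1.
$$
The bound is attained exactly when $(\Nklt(X),\sO_{\Nklt(X)}(H))\cong(\PP^{k-1},\sO_{\PP^{k-1}}(1))$. If it is attained, then $X$ is lc and is a generalised cone with vertex $\Nklt(X)$.
\end{theorem}

The proof in \cite{BHN13}, the only one we know of, passes to the canonical modification of $X$, whose existence rests on \cite{BCHM10}, and contracts an extremal ray. The contraction is then shown to be a projective bundle. This uses Andreatta's results on its fibres \cite{And95}, one of which has to be corrected, the relative freeness theorem of \cite{AW93} and a lemma from \cite{Ish91}.

In this note we prove Theorem \ref{main} on a log resolution $Y\to X$, with none of these tools. Set $n=\dim X$. There are three steps.
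\begin{enumerate}
\item The top cohomology of $\Nklt(X)$ yields non-zero cohomology classes of adjoint bundles on $Y$. Kawamata--Viehweg vanishing then gives the bound.
\item In the boundary case one of these classes lies in $H^k(Y,K_Y)$, so it provides a holomorphic $(n-k)$-form $\sigma$ on $Y$. Restricting $\sigma$ to an exceptional divisor shows that $X$ is lc and that $\Nklt(X)$ is linear.
\item Wedging with $\sigma$ defines derivations of the section ring of $H$, and these split off $k$ variables.
\end{enumerate}

Several ideas are borrowed. Counting the roots of a Hilbert polynomial is the method of Kobayashi and Ochiai \cite{KO73}. Recognising a cone from a derivation of its section ring is the method of Wahl \cite{Wah83}, based on a lemma of Zariski. Wahl also used holomorphic forms on a resolution to obtain derivations, and then gradings, of Gorenstein surface singularities \cite{Wah85}. A related characterisation of generalised cones by foliations is \cite[Thm.1.3]{Hor13}, which builds on work of Araujo and Druel. None of these cone criteria is used below.

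\begin{center}
{\bf Notation}
\end{center}

Varieties are irreducible and defined over $\C$. For discrepancies and for klt and lc singularities we follow \cite{KM98}. The set $\Nklt(X)$ has its reduced structure. Every pull-back of $H$ is again written $H$.

\begin{definition} \label{cone}
Let $L$ be an ample line bundle on a normal projective variety $B$, and let $A=\bigoplus_{m\geq0}H^0(B,L^{\otimes m})$. A \emph{generalised cone} over $(B,L)$ is a variety $\Proj A[x_1,\dots,x_k]$, where the $x_i$ are variables of degree one. Its \emph{vertex} is the $\PP^{k-1}$ cut out by $A_+$. Equivalently, it is the contraction of $\PP(L\oplus\sO_B^{\oplus k})$ given by large multiples of the tautological bundle, cf. \cite[1.1.8]{BS95}.
\end{definition}

Besides resolution of singularities, Serre duality and the Hodge decomposition, we need the following classical results.

\begin{theorem} \label{vanishing}
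{\rm (Kawamata--Viehweg, Grauert--Riemenschneider; \cite[Sect.4.3]{Laz04})}
Let $M$ be a projective manifold. If $N$ is a nef and big divisor on $M$, then $H^i(M,K_M+N)=0$ for $i>0$ and $H^i(M,-N)=0$ for $i<\dim M$. If $\pi$ is a birational morphism from $M$ to a projective variety, then $R^i\pi_*\sO_M(K_M)=0$ for $i>0$.
\end{theorem}

\begin{theorem} \label{gysin}
{\rm (Deligne \cite[Cor.8.2.8]{Del74})}
Let $F_1,\dots,F_r$ be smooth closed subvarieties of a projective manifold $M$. A class in $H^*(M,\C)$ that vanishes on $M\setminus\bigcup F_j$ is a sum of Gysin images of classes on the $F_j$.
\end{theorem}

\begin{theorem} \label{degreeone}
{\rm (Kobayashi--Ochiai \cite{KO73}, see also \cite[\S1]{Fuj90})}
Let $N$ be an ample Cartier divisor on a projective variety $W$ of dimension $d$. If $N^d=1$ and $h^0(W,N)\geq d+1$, then $(W,\sO_W(N))\cong(\PP^d,\sO_{\PP^d}(1))$.
\end{theorem}

\begin{setup}
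From now on $X$, $H$ and $k$ are as in Theorem \ref{main}. Set $n=\dim X$, $Z=\Nklt(X)$ and $d=\dim Z$. Since $X$ is normal, $d\leq n-2$. Fix a $d$-dimensional irreducible component $W\subset Z$ and a projective resolution $\tW\to W$. The polynomial
$$
p(t):=\chi(\tW,K_{\tW}+tH)
$$
has degree $d$ and leading coefficient $(H^d\cdot W)/d!$. By Theorem \ref{vanishing} we have $p(t)=h^0(\tW,K_{\tW}+tH)$ for all integers $t\geq1$.

Fix also a projective log resolution $\pi\colon Y\to X$ which is an isomorphism over the smooth locus $X_{\rm reg}$ and such that $\pi^{-1}(W)$ is a divisor. Let $\Phi$ be a nowhere vanishing section of $K_X+kH$. On $Y$ it is a rational $n$-form with values in $kH$, and its order along an exceptional prime divisor is the discrepancy of that divisor. These orders are integers, so $Z$ is the image of the polar divisor of $\Phi$. Hence $\pi_*\sO_Y(K_Y)=\sJ\otimes\sO_X(K_X)$ for an ideal sheaf $\sJ$ with zero set $Z$. By Theorem \ref{vanishing}, for every open set $U\subset X$ and all $i$ and $t$,
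\begin{equation} \label{leray}
H^i(U,\sJ(-tH))=H^i(\pi^{-1}(U),K_Y+(k-t)H).
\end{equation}
\end{setup}

\section{The lower bound}

We make no assumption on the singularities, so Kodaira vanishing is not available on $X$. The following lemma gets by with vanishing on $Y$.

\begin{lemma} \label{class}
Let $t\geq1$ be an integer with $p(t)\neq0$, and let $W^\circ\subset W$ be open and dense. Then there are a finite set $P\subset W^\circ$ and a non-zero class
$$
\alpha\in H^{d+1}(Y,K_Y+(k-t)H)
$$
that vanishes on $Y\setminus\pi^{-1}(P)$.
\end{lemma}

\begin{proof}
We may assume that $\tW\to W$ is an isomorphism over $W^\circ$. The intersection of $d$ general very ample divisors on $\tW$ is a finite set $P\subset W^\circ$. Its complement is a union of $d$ affine open sets, so $H^d(\tW\setminus P,-tH)=0$. Set $\sQ=\sO_X/\sJ$ and consider the maps
$$
H^d_P(X,\sQ(-tH))\to H^d_P(W,-tH)=H^d_P(\tW,-tH)\to H^d(\tW,-tH),
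$$
where $H^d_P$ is cohomology with support in $P$. The first is onto because the kernel of $\sQ\to\sO_W$ has support of dimension at most $d$. The second is onto by the choice of $P$. The last group has dimension $p(t)\neq0$ by Serre duality. Forgetting supports, we obtain a class $\beta\in H^d(X,\sQ(-tH))$ that vanishes on $X\setminus P$ and has non-zero pull-back to $\tW$.

We claim that $\beta$ does not come from $H^d(X,-tH)$. Let $T$ be a projective resolution of a $d$-dimensional subvariety of $\tW\times_XY$ that dominates $\tW$. The map $H^d(\tW,-tH)\to H^d(T,-tH)$ is injective, since pulling back multiplies the Serre duality pairing by the degree of $T\to\tW$. So $\beta$ has non-zero pull-back to $T$. On the other hand $H^d(X,-tH)\to H^d(T,-tH)$ factors through $H^d(Y,-tH)$, which is zero by Theorem \ref{vanishing}. This proves the claim.

Thus the coboundary $\alpha\in H^{d+1}(X,\sJ(-tH))$ of $\beta$ is non-zero. It vanishes on $X\setminus P$ because $\beta$ does, and we conclude by \eqref{leray}.
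\end{proof}

\begin{corollary} \label{bound}
We have $d\geq k-1$. If $d=k-1$, then $p(t)=(H^{k-1}\cdot W)\binom{t-1}{k-1}$.
\end{corollary}

\begin{proof}
For $t=1,\dots,k-1$ the group in Lemma \ref{class} is zero by Theorem \ref{vanishing}. So these integers are roots of $p$.
\end{proof}

\section{The non-klt locus in the boundary case}

In this section and the next we suppose that $d=k-1$. Then $p(k)\neq0$, so Lemma \ref{class} produces a class in $H^k(Y,K_Y)$, to which Hodge theory applies.

\begin{lemma} \label{form}
There are a holomorphic $(n-k)$-form $\sigma$ on $Y$ and a prime divisor $E\subset Y$ with $\pi(E)=W$ such that
$$
(\pi|_E)^*\eta\wedge\sigma|_E\neq0
$$
for every non-zero rational $(k-1)$-form $\eta$ on $W$.
\end{lemma}

\begin{proof}
The components of $\pi^{-1}(W)$ are smooth divisors. By generic smoothness there is a smooth dense open set $W^\circ\subset W$ over which each of them is smooth or empty. Apply Lemma \ref{class} with $t=k$. Then $\pi^{-1}(P)$ is a union of manifolds $F_j$ of dimension $n-k$, each a connected component of a fibre of one of these divisors over $W^\circ$.

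Represent $\alpha\in H^k(Y,K_Y)$ by a closed $(n,k)$-form. On $Y\setminus\pi^{-1}(P)$ this form is $\bar\partial$-exact, hence exact, since $\partial$ kills forms of type $(n,k-1)$. By Theorem \ref{gysin} its class is a sum of Gysin images of classes $\gamma_j$ on the $F_j$. By Serre duality and Hodge symmetry there is a holomorphic $(n-k)$-form $\sigma$ such that
$$
0\neq\int_Y\alpha\wedge\bar\sigma=\sum_j\int_{F_j}\gamma_j\wedge\bar\sigma|_{F_j}.
$$
So $\sigma$ restricts to a non-zero form of top degree on some $F_j$. Let $E$ be the corresponding divisor, and let $y\in F_j$ be a point where $\sigma|_{F_j}$ does not vanish. Since $E\to W$ is smooth at $y$, the product in the statement is non-zero at $y$ when $\eta$ generates the canonical bundle of $W^\circ$ at $\pi(y)$. Any other $\eta$ differs from this one by a non-zero rational function.
\end{proof}

We fix $\sigma$ and $E$, and denote by $\Res$ the residue along $E$.

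\begin{proposition} \label{locus}
The variety $X$ is lc, we have $Z=W$ and $(Z,\sO_Z(H))\cong(\PP^{k-1},\sO_{\PP^{k-1}}(1))$, and $H^0(X,H)\to H^0(Z,H)$ is onto. Moreover $\Phi$ has a simple pole along $E$, and $\Res\Phi$ spans $H^0(E,K_E+kH)$.
\end{proposition}

\begin{proof}
Let $t\geq1$. The rational map $E\dashrightarrow\tW$ is defined in codimension one, so regular forms pull back to regular forms. By Lemma \ref{form}, wedging with $\sigma|_E$ embeds $H^0(\tW,K_{\tW}+tH)$ in $H^0(E,K_E+tH)$. Since $H^1(Y,K_Y+tH)=0$, the residue map
\begin{equation} \label{residue}
H^0(Y,K_Y+E+tH)\to H^0(E,K_E+tH)
\end{equation}
is onto. Since $E$ is exceptional, its source is contained in $H^0(X,(t-k)H)\cdot\Phi$.

For $t=k$ this gives
$$
1\leq H^{k-1}\cdot W=p(k)\leq h^0(E,K_E+kH)\leq h^0(Y,K_Y+E+kH)\leq1.
$$
So $H^{k-1}\cdot W=1$, the form $\Phi$ is a section of $K_Y+E+kH$, and its residue spans the one-dimensional space $H^0(E,K_E+kH)$. In other words $E$ has discrepancy $-1$, and every other divisor on $Y$ has non-negative discrepancy. Thus $X$ is lc and $Z=\pi(E)=W$.

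For $t=k+1$ the map \eqref{residue} sends $x\Phi$ to $x|_E\cdot\Res\Phi$, where $x\in H^0(X,H)$. Its rank is at least $p(k+1)=k$, and $x|_E$ depends only on $x|_Z$. Hence $H^0(X,H)\to H^0(Z,H)$ has rank at least $k$, and Theorem \ref{degreeone} gives the remaining assertions.
\end{proof}

\section{The geometry of $X$ in the boundary case}

Let $R=\bigoplus_{m\geq0}R_m$ with $R_m=H^0(X,mH)$. This is a finitely generated normal domain of dimension $n+1$. By Proposition \ref{locus} we can choose $x_1,\dots,x_k\in R_1$ that restrict to homogeneous coordinates on $Z$.

Let $C\subset\Spec R$ be the $\C^*$-bundle over $X_{\rm reg}$. By normality its ring of regular functions is $R$. Let $\xi$ be the Euler vector field, so that $\xi(f)=mf$ for $f\in R_m$. Forms on $X_{\rm reg}$ with values in $mH$ are the same as forms on $C$ that are homogeneous of degree $m$ and killed by the contraction $\iota_\xi$. This applies to $\sigma$ with $m=0$, and to $\Phi$ with $m=k$. If $u$ is a local generator of $\sO_X(H)$, then $\widehat\Phi:=\frac{du}{u}\wedge\Phi$ does not depend on $u$. It is a nowhere vanishing $(n+1)$-form on $C$ with $\iota_\xi\widehat\Phi=\Phi$. We can therefore define a bracket $R^{k+1}\to R$ by
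$$
df_0\wedge\dots\wedge df_k\wedge\sigma=\{f_0,\dots,f_k\}\,\widehat\Phi .
$$
It is alternating, is a derivation in each argument, and lowers the total degree by $k$. In particular
$$
\theta(f):=\{f,x_1,\dots,x_k\}
$$
is a derivation of $R$ that preserves degrees and kills the $x_i$. For $f,g\in R$ the $(n+2)$-form $df\wedge dg\wedge dx_1\wedge\dots\wedge dx_k\wedge\sigma$ is zero. Contracting it with $\xi$ gives
\begin{equation} \label{euler}
\xi(f)\theta(g)-\xi(g)\theta(f)=\sum_{i=1}^k(-1)^ix_i\,\{f,g,x_1,\dots,\widehat{x_i},\dots,x_k\}.
\end{equation}

\begin{lemma} \label{diagonal}
After multiplying $\sigma$ by a non-zero constant, $\theta$ is diagonalisable on each $R_m$, and the eigenvalue of an eigenvector $f$ is $\ord_E(f)$.
\end{lemma}

\begin{proof}
Set
$$
\eta:=\iota_\xi(dx_1\wedge\dots\wedge dx_k)=\sum_{i=1}^k(-1)^{i-1}x_i\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_k.
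$$
As a form with values in $kH$, it is given by the same formula in any local trivialisation of $H$. So it is regular on $Y$, and $\eta|_E$ is the pull-back of a non-zero form on $Z\cong\PP^{k-1}$. By Lemma \ref{form}, $(\eta\wedge\sigma)|_E$ is a non-zero section of $K_E+kH$. By Proposition \ref{locus} we can scale $\sigma$ so that $(\eta\wedge\sigma)|_E=-\Res\Phi$.

Let $0\neq f\in R_m$ and $j=\ord_E(f)$. The rational function $h=f/x_1^m$ on $Y$ also has order $j$ along $E$, and $\frac{dh}{h}\wedge dx_1=\frac{df}{f}\wedge dx_1$. Contracting the definition of $\theta(f)$ with $\xi$ therefore gives
$$
\frac{\theta(f)}{f}\,\Phi=-\frac{dh}{h}\wedge\eta\wedge\sigma .
$$
The right hand side has at most a simple pole along $E$, with residue $j\Res\Phi$. So $\theta(f)/f$ restricts to the constant $j$ on $E$, that is,
$$
\ord_E(\theta(f)-jf)>j.
$$
Thus $\theta$ preserves the finite filtration of $R_m$ by $\ord_E$ and acts on its $j$-th graded piece as multiplication by $j$. These scalars are distinct, and the lemma follows.
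\end{proof}

\begin{proposition} \label{polynomial}
There is a finitely generated normal graded subring $A\subset R$ such that $R$ is the polynomial ring $A[x_1,\dots,x_k]$. This makes $X$ a generalised cone with vertex $Z$.
\end{proposition}

\begin{proof}
{\em Step 1. The subring $A$.}
Choose finitely many homogeneous generators of $R$ of positive degree that are eigenvectors of $\theta$. Let $s$ be the largest value of $\ord_E(f)/\deg f$ among them. Some non-zero section of a multiple of $H$ vanishes on $Z$, so $\theta\neq0$ and $s>0$. The derivation
$$
\delta:=\xi-\theta/s
$$
is diagonalisable with non-negative rational eigenvalues, which we call weights. Write $R=\bigoplus_{w\geq0}R^w$ for the resulting grading and set $A:=R^0=\ker\delta$. Each $x_i$ has weight one.

The ring $A$ is generated by those of the chosen generators that have weight zero, and there is at least one of them. It is normal, since an element of its fraction field that is integral over $A$ lies in $R$ and is killed by $\delta$.

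{\em Step 2. The splitting.}
Let $0\neq g\in A$ be homogeneous of degree $m>0$, so that $\theta(g)=smg$. Consider the derivations
$$
D_i(f):=\frac{(-1)^i}{sm}\{f,g,x_1,\dots,\widehat{x_i},\dots,x_k\}.
$$
Since the bracket is alternating, $D_i(x_i)=g$ and $D_i(x_j)=0$ for $j\neq i$. Equation \eqref{euler} becomes
\begin{equation} \label{taylor}
w\,g\,f=\sum_{i=1}^kx_iD_i(f)\qquad\text{for } f\in R^w.
\end{equation}
For $f\in R^w$ replace $D_i(f)$ by its component in $R^{w-1}$. The new maps $D_i$ are again derivations and satisfy the same identities. They also kill $A$, because there are no negative weights.

So $D_i$ acts as $g\,\partial/\partial x_i$ on polynomial expressions in the $x_j$ with coefficients in $A$. Applying the $D_i$ to a relation of minimal degree shows that $x_1,\dots,x_k$ are algebraically independent over $A$. Moreover \eqref{taylor} and induction on $\lceil w\rceil$ give
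$$
R\subset A_g[x_1,\dots,x_k].
$$
In particular $\dim A=n+1-k=n-d\geq2$. As $A$ is normal, it is the intersection of the rings $A_g$ for all $g$ as above. Comparing coefficients we obtain $R=A[x_1,\dots,x_k]$.

{\em Step 3. The base and the vertex.}
The subscheme $B\subset X$ defined by $x_1=\dots=x_k=0$ is the normal variety $\Proj A$. Set $L=\sO_B(H)$. For $g$ as above the open set $X_g=\{g\neq0\}$ is affine, so
$$
A_g=R_g/(x_1,\dots,x_k)=\bigoplus_{l\in\mathbb{Z}}H^0(B\cap X_g,L^{\otimes l}).
$$
Intersecting over all $g$ shows that $A$ is the section ring of $(B,L)$. Thus $X=\Proj R$ is a generalised cone. Each such $g$ has $\ord_E(g)=s\deg g>0$, hence vanishes on $Z$. So $Z$ lies in the vertex $\PP^{k-1}$, and the two coincide because they have the same dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality is Corollary \ref{bound}. If it is an equality, Propositions \ref{locus} and \ref{polynomial} give all the other assertions. Conversely, if $\Nklt(X)\cong\PP^{k-1}$, its dimension is $k-1$.
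\end{proof}

\begin{example}
Let $X$ be the generalised cone over $(B,L)$, where $B$ is a projective manifold of positive dimension with trivial canonical bundle, cf. \cite[Ex.6.1]{BHN13}. We can take $Y=\PP(L\oplus\sO_B^{\oplus k})$. Then $E=B\times\PP^{k-1}$, and $\sigma$ is the pull-back of a volume form on $B$. The derivation $\theta$ is the Euler derivation of $A$, extended by $\theta(x_i)=0$. So $s=1$, $\delta=\sum x_i\,\partial/\partial x_i$, and \eqref{taylor} is Euler's formula for homogeneous polynomials, multiplied by $g$.
\end{example}

\begin{thebibliography}{BCHM10}

\bibitem[And95]{And95}
M.~Andreatta, \emph{Some remarks on the study of good contractions}, Manuscripta Math. 87 (1995), 359--367.

\bibitem[AW93]{AW93}
M.~Andreatta and J.~A.~Wi\'sniewski, \emph{A note on nonvanishing and applications}, Duke Math. J. 72 (1993), 739--755.

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

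\bibitem[BHN13]{BHN13}
M.~C.~Beltrametti, A.~H\"oring and C.~Novelli, \emph{Fano varieties with small non-klt locus}, arXiv:1309.5342.

\bibitem[BS87]{BS87}
M.~C.~Beltrametti and A.~J.~Sommese, \emph{A criterion for a variety to be a cone}, Comment. Math. Helv. 62 (1987), 417--422.

\bibitem[BS95]{BS95}
M.~C.~Beltrametti and A.~J.~Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.

\bibitem[Del74]{Del74}
P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem[Fuj90]{Fuj90}
T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press, 1990.

\bibitem[H\"or13]{Hor13}
A.~H\"oring, \emph{Twisted cotangent sheaves and a Kobayashi--Ochiai theorem for foliations}, arXiv:1307.3449.

\bibitem[Ish91]{Ish91}
S.~Ishii, \emph{Quasi-Gorenstein Fano 3-folds with isolated non-rational loci}, Compositio Math. 77 (1991), 335--341.

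\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KO73]{KO73}
S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973), 31--47.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Wah83]{Wah83}
J.~M.~Wahl, \emph{A cohomological characterization of $\PP^n$}, Invent. Math. 72 (1983), 315--322.

\bibitem[Wah85]{Wah85}
J.~M.~Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. 55 (1985), 269--288.

\end{thebibliography}

\end{document}
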